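\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[top=2cm,bottom=3cm,left=3cm,right=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Hm}{{\mathbb H}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\lift}[1]{\widetilde{#1}}
\DeclareMathOperator{\diam}{diam}

\title{A Tight Bound for Delaunay Flips on Hyperbolic Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T$ be a geometric triangulation with $n$ vertices of a closed hyperbolic surface of genus $g$, and let $\Lambda$ be the length of its longest edge. We prove that every sequence of Delaunay flips starting from $T$ has length $O(n^2(1+\Lambda))$. The constant depends only on $g$ and on a lower bound for the systole. The previous bound has degree $6g-4$ in a parameter that is at least $\Lambda$. The new bound is optimal on every surface: from some triangulations, every order of Delaunay flips takes $\Omega(n^2\Lambda)$ steps.
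\end{abstract}

\maketitle

\section{Introduction}

We study the running time of the flip algorithm on a closed oriented hyperbolic surface $S$ of genus $g\ge2$. The input is a \emph{geometric} triangulation $T$ of $S$: its edges are geodesic segments, and loops and multiple edges are allowed. As long as some edge violates the local Delaunay condition, the algorithm picks any such edge and flips it (see Section~\ref{sec:tri}).

In the Euclidean plane, the worst-case number of flips for $n$ points is $\Theta(n^2)$~\cite{HNU}. The upper bound holds because a flipped edge never comes back and two points span only one segment. On a surface, two points are joined by infinitely many geodesic segments, and a bound has to involve the geometry of the input. Two parameters have been used.

\begin{definition}
We write $\Lambda(T)$ for the largest length of an edge of $T$, and $\Delta(T)$ for the least diameter of a fundamental domain made of lifts of the triangles of $T$.
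\end{definition}

We have $\Delta(T)\ge\Lambda(T)$ and $\Delta(T)\ge\diam S\ge1$. Despr\'e, Schlenker and Teillaud~\cite{DST} proved that the algorithm terminates, after $O(n^2\Delta(T)^{6g-4})$ flips on a fixed hyperbolic surface and $O(n^2\Delta(T)^2)$ flips on a fixed flat torus. For flat tori, Dubois~\cite{Dub} then found the tight bound, of order $n^2\Lambda(T)$. For hyperbolic surfaces, experiments in genus two by Despr\'e, Dubois, Kolbe and Teillaud~\cite{DDKT} indicated that the exponent is far too large and pointed to linear growth. To our knowledge the bound of~\cite{DST} has not been improved, and later algorithms for Dirichlet domains~\cite{DKPT} and $\varepsilon$-nets~\cite{DDLPT} rely on its analysis.

We obtain the following results.
\begin{itemize}
\item Every sequence of Delaunay flips starting from $T$ has length at most $C\,n^2(1+\Lambda(T))$, where $C$ depends only on $g$ and on a lower bound for the systole (Theorem~\ref{th:main}). In particular, the exponent $6g-4$ can be replaced by $1$.
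\item On every surface, and for all large $n$ and $\Lambda$, there is a triangulation with $n$ vertices and $\Lambda(T)\le\Lambda$ from which every run of the algorithm takes $\Omega(n^2\Lambda)$ flips (Theorem~\ref{th:lower}).
\end{itemize}
The second result also shows that $C$ must depend on the systole. We do not determine the best dependence of $C$ on the genus and the systole. If non-Delaunay flips are allowed, a number of flips linear in $\Lambda$ is still needed, but we do not know whether the product $n^2\Lambda$ is.

As in~\cite{DST}, we count the edges that appear between two given vertices. That paper counts all simple arcs of bounded length, whereas we use the order in which the edges appear. Where two edges cross, the later one is closer to its endpoints than the earlier one, up to an additive constant. We show that any long enough stretch of edges contains two such that a short piece of one crosses a long piece of the other many times. Such a configuration is an obstacle for the other edges at a certain distance from their endpoints, and there is room for only linearly many obstacles.

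\section{Background and notation}

\subsection{Surfaces}
Let $S=\Hm^2/G$, and fix $s\in(0,1]$ not larger than the systole of $S$. Except in Section~\ref{sec:lower}, constants depend only on $g$ and $s$. The length of a segment $a$ is denoted by $|a|$.

Let $\gamma$ be a simple closed geodesic of length $\ell$. We also write $\gamma$ for a generator of the stabilizer in $G$ of one of its lifts. On the \emph{annular cover} $\Hm^2/\langle\gamma\rangle$ we use coordinates $(t,z)$, where $t\in\R/\ell\Z$ locates the projection onto $\gamma$, and $z$ is the hyperbolic tangent of the signed distance to $\gamma$. The geodesics are the lines where $t$ is constant and the graphs of the solutions of $z''=z$. By the collar lemma~\cite[Theorem 4.1.1]{Bus}, the \emph{collar}
\[
C_\gamma=\{|z|<z_\gamma\},\qquad z_\gamma=1/\cosh(\ell/2),
\]
embeds in $S$. Its lift to $\Hm^2$ is convex.

The \emph{extent} of a segment is the length of the interval covered by $t$ along a lift to $\Hm^2$. It is at most the length of the segment, and inside the collar the two differ by $O(1)$. Two distinct geodesics of $\Hm^2$ meet at most once. Hence two transverse segments of extents $x$ and $y$ meet at most
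\begin{equation}\label{eq:extent}
(x+y)/\ell+1
\end{equation}
times in the annular cover.

We use the following finiteness theorem, whose version for closed curves goes back to~\cite{JMM}.

\begin{theorem}[{\cite[Theorem 1.5]{Prz}}]\label{th:prz}
On an oriented punctured surface of Euler characteristic $\chi<0$, a set of essential simple arcs that are pairwise non-homotopic and pairwise meet at most $k$ times has size bounded in terms of $\chi$ and $k$.
\end{theorem}

\subsection{The hyperboloid model}
We view $\Hm^2$ as the upper sheet of $\{\langle x,x\rangle=-1\}$ in Minkowski space, so that $\cosh d(x,y)=-\langle x,y\rangle$. The points of a triangle $abc$ are the points of $\Hm^2$ of the form $\lambda_aa+\lambda_bb+\lambda_cc$ with nonnegative coefficients. Let $f_{abc}$ be the linear form equal to $1$ at $a$, $b$ and $c$. The \emph{circumdisk} of the triangle, which may be unbounded, is $\{f_{abc}<1\}\cap\Hm^2$.

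\subsection{Triangulations on surfaces}\label{sec:tri}
All triangulations are geometric. A triangulation is \emph{Delaunay} if no circumdisk of a lifted triangle contains a lifted vertex. Such disks have radius at most $\diam S$, so Delaunay edges have length at most $2\diam S$.

An edge with a lift $ab$, adjacent to the lifted triangles $abc$ and $abd$, is \emph{Delaunay flippable} if $d$ lies in the circumdisk of $abc$. The two triangles then form a strictly convex quadrilateral, and the \emph{Delaunay flip} that replaces $ab$ by $cd$ gives a geometric triangulation. A triangulation without Delaunay flippable edges is Delaunay. For these facts see~\cite[Sections 2.3 and 4.2]{DST}.

Define $H_T$ to be $f_{abc}$ on each lifted triangle $abc$ of $T$. This is a continuous function on $S$, whose value at $\lambda_aa+\lambda_bb+\lambda_cc$ is $\lambda_a+\lambda_b+\lambda_c$. On an edge of length $2r$, at distance $\delta$ from the nearer endpoint,
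\begin{equation}\label{eq:H}
H_T=\frac{\cosh(r-\delta)}{\cosh r},\qquad\text{and so}\qquad \exp(-\delta)\le H_T\le2\exp(-\delta).
\end{equation}
The next lemma is the lifting argument of~\cite{ES,DST}, written in Minkowski space in the manner of~\cite{EP}.

\begin{lemma}\label{lem:mono}
If $T'$ is obtained from $T$ by the Delaunay flip of an edge $e$, then $H_{T'}\ge H_T$, with strict inequality at some point of $e$. In particular, $e$ never reappears after further Delaunay flips.
\end{lemma}

\begin{proof}
The form $f_{abd}-f_{abc}$ vanishes on the line $ab$ and is positive at $d$. So $H_T=\max(f_{abc},f_{abd})$ on the quadrilateral, and both forms are at most $1$ at its four vertices. Writing a point as a combination of the vertices of its new triangle gives $H_T\le H_{T'}$. The inequality is strict where the diagonals cross, since $f_{abc}(d)<1$. By~\eqref{eq:H}, the values of the function along an edge depend only on that edge, which gives the last claim.
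\end{proof}

\section{Twisted triangulations of surfaces}\label{sec:lower}

Dehn twists are used in~\cite[Section 3]{DST} to produce infinitely many triangulations on one vertex set. We twist an annulus that has many vertices on each side, in the spirit of the lower bounds of~\cite{HNU,Dub}. In this section constants may depend on $S$.

\begin{theorem}\label{th:lower}
Let $\ell$ be the systole of $S$. There is a constant $c$ with the following property. For all $n\ge c$ and $\Lambda\ge c$, there is a triangulation $T$ with $n$ vertices and $\Lambda(T)\le\Lambda$ from which every run of the flip algorithm performs at least $\lfloor n/2\rfloor^2(\Lambda-c)/\ell$ flips.
\end{theorem}

\begin{proof}
Let $\gamma$ be a shortest closed geodesic, let $m=\lfloor n/2\rfloor$, and let $z_0=z_\gamma/2$. In the lifted collar, put $a_i=(i\ell/m,z_0)$ and $b_i=(i\ell/m,-z_0)$ for $i\in\Z$. Let $V$ consist of their $2m$ projections, and of one point outside the collar if $n$ is odd.

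For large $m$, the closed disk with diameter $a_ia_{i+1}$ contains no other lifted vertex. So $a_ia_{i+1}$ is an edge of every Delaunay triangulation of $V$. If we write this disk as $\{f\le1\}$ with $f$ linear, then $H_T\le f$ for every triangulation $T$ of $V$, with equality along this edge when it is present. By Lemma~\ref{lem:mono}, the edge is never flipped. The same holds for $b_ib_{i+1}$. These edges bound an annulus $A$ whose lift is convex.

Take a Delaunay triangulation of $V$ and an integer $k\ge0$, and replace the edges inside $A$ by the $2m$ edges $a_ib_{i+km}$ and $a_ib_{i+km+1}$. We get a triangulation $T$ with $\Lambda(T)\le k\ell+O(1)$. We can choose $k=\Lambda/\ell-O(1)$ so that $\Lambda(T)\le\Lambda$.

Suppose that all edges inside $A$ have the form $a_ib_j$, and that one of them undergoes a Delaunay flip. The new edge is not $a_{i-1}a_{i+1}$. Indeed, the circumdisk of $a_{i-1}a_ia_{i+1}$ is $\{z<z_0\}$ and contains $b_j$, so this edge could be flipped back, contradicting Lemma~\ref{lem:mono}. Likewise it is not $b_{j-1}b_{j+1}$. So it is $a_{i+1}b_{j-1}$ or $a_{i-1}b_{j+1}$.

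Thus each flip changes the sum of $j-i$ over the $2m$ edges inside $A$ by at most $2$. This sum is at least $2km^2$ at the start. It is $O(m^2)$ at the end, since $|j-i|\ell/m\le|a_ib_j|\le2\diam S$ for a Delaunay edge. So there are at least $m^2(k-O(1))$ flips.
\end{proof}

Even with arbitrary flips between geometric triangulations, this example needs $k-O(1)$ steps. In any triangulation of $V$, at least two edges cross $\gamma$, and each crossing extends across the annulus $\{|z|\le z_0\}$. For two crossings of this annulus with disjoint interiors, the variations of $t$ differ by at most $\ell$. A flip changes one edge only, so it lowers the largest variation by at most $\ell$.

\section{The flip algorithm}

We now extract the two properties of the algorithm that the analysis needs. The first one sharpens the bound $2\Delta(T)$ of~\cite[Lemma 4.2]{DST}.

\begin{lemma}\label{lem:length}
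Delaunay flips starting from $T$ never create an edge longer than $\Lambda(T)+\log4$.
\end{lemma}

\begin{proof}
If $x=\sum\lambda_iv_i$ lies in a lifted triangle of $T$, then
\[
1=-\langle x,x\rangle=\sum_{i,j}\lambda_i\lambda_j\cosh d(v_i,v_j)\le H_T(x)^2\cosh\Lambda(T).
\]
At the midpoint of a later edge of length $2r$, Lemma~\ref{lem:mono} and~\eqref{eq:H} give $1/\cosh r\ge H_T$. Hence $\exp(2r)/4\le\cosh^2r\le\cosh\Lambda(T)\le\exp\Lambda(T)$.
\end{proof}

Fix two points $u,v\in S$, possibly equal. An \emph{arc} is a simple open geodesic segment that joins $u$ to $v$ and passes through neither. Distinct arcs are transverse, and they are essential and non-homotopic in $S\setminus\{u,v\}$. The \emph{depth} $\delta_e(x)$ of a point $x$ on an arc $e$ is the distance along $e$ from $x$ to the nearer end. It grows at unit speed up to the midpoint, and then decreases at unit speed.

\begin{definition}
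A sequence $e_1,\dots,e_N$ of distinct arcs is \emph{descending} if
\begin{equation}\label{eq:D}
\delta_{e_j}(x)\le\delta_{e_i}(x)+1\qquad\text{whenever $i<j$ and $x\in e_i\cap e_j$.}
\end{equation}
\end{definition}

\begin{lemma}\label{lem:desc}
In a sequence of Delaunay flips, the edges created between two given vertices form a descending sequence when listed in order of creation.
\end{lemma}

\begin{proof}
They are distinct by Lemma~\ref{lem:mono}. If $i<j$ and $x\in e_i\cap e_j$, the same lemma and~\eqref{eq:H} give $\exp(-\delta_{e_i}(x))\le2\exp(-\delta_{e_j}(x))$.
\end{proof}

\section{Algorithm analysis}

Fix a descending sequence of arcs of length at most $\Lambda$. From now on, all arcs belong to this sequence, and ``earlier'' and ``later'' refer to its order. A family of pairs of arcs is \emph{ordered} if, for any two of its pairs, both arcs of one are earlier than both arcs of the other.

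We define two kinds of pairs, \emph{dive pairs} and \emph{recurrent pairs}. We show that an ordered family of either kind has $O(\Lambda)$ members, and that any large enough set of arcs contains a pair of one of the two kinds. Constants $c_1,c_2,K,M$ are chosen in this order, each large compared with the previous ones. Error terms never depend on constants chosen later.

\subsection{Arcs in a collar}
Let $\gamma$ be a simple closed geodesic of length $\ell$. Since $\ell\ge s$, an error $O(1)$ is also $O(\ell)$. The \emph{height} of a point of the collar is $h=\log|z|$. A \emph{band} is an annulus $\{z_1\le z\le z_2\}$ of the closed collar that lies on one side of $\gamma$. Its \emph{width} is the difference of the heights of its boundary circles. A path \emph{crosses} the band if it joins these two circles inside the band.

A \emph{passage} is a component of the intersection of an arc with $C_\gamma$. Each of its ends is $u$, $v$, or a point of $\partial C_\gamma$. So the heights of ends take at most three values, which we call \emph{special}.

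For a passage $p$, let $t^*$ be the coordinate of a lowest point of its closure. The \emph{dive} of $p$ is the part where $|t-t^*|\le\ell$, and $\eta_p$ is the supremum of the height on the dive. The remaining parts, at most two, are the \emph{arms} of $p$. A \emph{spiral} about $\gamma$ is a subsegment of an arm. Its \emph{direction} is the sign of $dt/dh$.

\begin{lemma}\label{lem:collar}
\begin{enumerate}
\item[(a)] A dive has length $O(\ell)$. Along an arm of $p$, the height increases from $\eta_p$ to a special value, and $h=\eta_p+|t-t^*|+O(\ell)$. So the length of a spiral equals the width of the band it spans, up to $O(\ell)$.
\item[(b)] If $p$ crosses $\gamma$, then $z$ is a multiple of $\sinh(t-t^*)$, or $t$ is constant. Otherwise $p$ has an end in the closure of its dive, at most $\ell/2$ higher than its lowest point.
\item[(c)] For each $c$ there is $c'$ such that a segment of length at most $c\ell$ crossing a band of width $c'\ell$ meets every spiral that crosses this band.
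\item[(d)] Two spirals with the same direction meet $O(1)$ times. Two spirals with opposite directions whose bands overlap in width $x\ell$ meet $2x+O(1)$ times.
\end{enumerate}
\end{lemma}

\begin{proof}
On each side of $t^*$ we have $|z|=A\cosh(t-t^*)+B\sinh|t-t^*|$ with $A,B\ge0$. This gives (a) and the first claim of (b). If $p$ does not cross $\gamma$ and its lowest point is not an end, then $B=0$. The points at $t^*\pm\ell/2$ would then coincide in $S$, so one of them is not on $p$. This proves (b).

For (c), the spiral has extent larger than $(c+1)\ell$ if $c'$ is large. We can lift it so that its $t$-range contains that of the segment, and the intermediate value theorem gives a common point.

For (d), a lifted spiral is a graph $t=\pm h+\mathrm{const}+O(\ell)$. Two spirals meet when the difference of their graphs is a multiple of $\ell$, and each multiple is attained at most once.
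\end{proof}

We fix $c_1$ so that, in any band of width $c_1\ell$, a dive crossing the band meets every spiral crossing it, and two spirals of opposite directions crossing it meet at least twice.

\begin{definition}
Two distinct arcs form a \emph{dive pair} about $\gamma$ if some band of width $K\ell$ is crossed by a spiral of one and by a dive of the other. They are \emph{twisted} about $\gamma$ if they have lifts to the annular cover of $\gamma$ that meet at least $M$ times.
\end{definition}

\subsection{Counting dive pairs}
Let $I_\gamma$ be the set of integers $k$ such that the depth takes all values in $[(k-c_2)\ell,(k+c_2)\ell]$ along some spiral about $\gamma$.

\begin{lemma}\label{lem:levels}
If $c_2$ is large enough, then $\sum_\gamma\#I_\gamma=O(\Lambda)$, where the sum is over all simple closed geodesics.
\end{lemma}

\begin{proof}
Let $\lambda=2^i$ with $i\in\Z$, and consider the geodesics with length in $[\lambda,2\lambda)$. We first show that if two of them, $\gamma\ne\gamma'$, intersect, then any spirals $\sigma$ about $\gamma$ and $\sigma'$ about $\gamma'$ of length at least $c_2\lambda/2$ meet.

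The lower half of $\sigma'$ makes at least three turns, and it stays within distance $\exp(-c_2\lambda/4+O(\lambda))$ of $\gamma'$. For large $c_2$ this distance is less than $z_\gamma/2$, because $z_\gamma\ge\exp(-\lambda)$. Now $\gamma'$ contains a segment of length at most $2\lambda$ that joins the two boundary circles of $C_\gamma$. So $\sigma'$ contains a segment of length $O(\lambda)$ that crosses every band of $C_\gamma$ in the region $|z|\le z_\gamma/2$. The lower half of $\sigma$ lies in this region, and Lemma~\ref{lem:collar}(c) gives a common point.

To $k\in I_\gamma$ assign the level $w=\lambda\lfloor k\ell/\lambda\rfloor$, where $\ell$ is the length of $\gamma$. For fixed $\gamma$ this map is injective. The spiral that witnesses $k$ has two subspirals of length at least $c_2\lambda/2$, one at depth at most $w-1$ and one at depth larger than $w$.

Suppose that two geodesics receive the same level. Take the shallow subspiral for the one whose witness lies on the earlier arc, and the deep subspiral for the other. These are disjoint by~\eqref{eq:D}, or by simplicity if both lie on the same arc. So the two geodesics are disjoint, and each level is received by at most $3g-3$ geodesics.

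There are at most $2\Lambda/\lambda$ levels, and none unless $\lambda\le\Lambda$. Summing over $\lambda>s/2$ gives the result.
\end{proof}

\begin{proposition}\label{pr:dive}
An ordered family of dive pairs has $O(\Lambda)$ members.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:levels}, it suffices to show that a nonempty ordered family of dive pairs about a fixed $\gamma$ has $O(\#I_\gamma)$ members. A spiral of length $x\ell$ contributes at least $x/2-O(1)$ integers to $I_\gamma$. So $I_\gamma$ is not empty, and every arm has length $O(\ell\,\#I_\gamma)$.

For each pair, let $B$ be the band, $p$ the passage containing the spiral, and $q$ the passage containing the dive. Then $\eta_q\ge\eta_p+K\ell$. If $q$ crosses $\gamma$, we slide $B$ down until it starts at height $\eta_p$. It is still crossed by the same arm and the same dive. Call the pair \emph{shallow} if this dive, or the spiral spanning $B$, has a point of depth at most $K\ell$. Otherwise call it \emph{deep}.

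\smallskip\noindent\emph{Shallow pairs.}
By Lemma~\ref{lem:collar}(a), each band lies within $O(\ell\,\#I_\gamma)$ below a special height. We can therefore split the shallow pairs into $O(\#I_\gamma)$ groups so that the bands in a group contain a common band $B'$ of width $(K-1)\ell$.

Number the pairs of a group in order, and let $x_i$ be the least depth on the closure of the dive of the $i$-th pair. Every dive of the group meets every spiral of the group in each subband of $B'$ of width $c_1\ell$. By~\eqref{eq:D}, the depth on spiral $i+1$ is at most $x_i+O(\ell)$ throughout $B'$. It varies there by at least $K\ell/2-O(\ell)$, so somewhere it is at most $x_i-K\ell/2+O(\ell)$. Dive $i+2$ meets the spiral within $O(\ell)$ of that point. Hence
\[
x_{i+2}\le x_i-K\ell/4 .
\]
Since the first pair is shallow, either $x_1\le K\ell$, or the first spiral has depth at most $2K\ell+O(\ell)$ everywhere, and then $x_2\le3K\ell$. Depths are nonnegative, so each group has at most $30$ members.

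\smallskip\noindent\emph{Deep pairs.}
If $q$ did not cross $\gamma$, then by Lemma~\ref{lem:collar}(b) it would have an end in the closure of its dive, lower than $\partial C_\gamma$. This end would be $u$ or $v$, and the pair would be shallow. So $q$ crosses $\gamma$, and the spiral starts at the dive of $p$. The same reasoning now shows that $p$ crosses $\gamma$.

Let $\theta$ be the least height of the four ends of $p$ and $q$. An end that is not on $\partial C_\gamma$ has depth $0$. It is therefore the end of an arm, and in the case of $p$ this arm has length at least $K\ell-O(\ell)$. Hence $\theta\ge\eta_p+K\ell-O(\ell)$.

Sort the deep pairs into at most six classes, according to $\theta$ and to which of $p,q$ is earlier, and fix one class. For a passage $r$ of this class, let $y_r$ be the depth where it crosses $\gamma$, and put
\[
\tau_r=\max(\theta-\eta_r,0),\qquad \phi_r=y_r-\tau_r/2 .
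\]
In each pair, $\tau_p-\tau_q\ge K\ell/2$. On both sides of $\gamma$, the dive of $r$ covers all heights up to $\theta-\tau_r$, and the arms cover the heights from there to $\theta$. In at least one of the two directions from its crossing with $\gamma$, the depth along $r$ decreases at unit speed.

Let $r$ be earlier than $r'$, with $|\tau_r-\tau_{r'}|\ge c_1\ell$. If $\tau_r>\tau_{r'}$, the dive of $r'$ meets both arms of $r$, at distance $\tau_r-\tau_{r'}+O(\ell)$ along $r$ from its crossing with $\gamma$. Applying~\eqref{eq:D} on an arm where the depth decreases, we get
\[
y_{r'}\le y_r-(\tau_r-\tau_{r'})+O(\ell).
\]
If $\tau_r<\tau_{r'}$, the dive of $r$ meets an arm of $r'$ within $O(\ell)$ of the dive of $r'$, so $y_{r'}\le y_r+O(\ell)$. In both cases,
\[
\phi_{r'}\le\phi_r-\tfrac12|\tau_r-\tau_{r'}|+O(\ell).
\]
Call $r$ and $r'$ \emph{far} if $|\tau_r-\tau_{r'}|\ge K\ell/4$. Then $\phi_{r'}\le\phi_r-\ell$. The two passages of a pair are far, and any passage of the class is far from at least one of them.

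Suppose that the pair $(p,q)$ precedes the pair $(p',q')$. If the spiral is the earlier passage in this class, then $\phi_q<\phi_p$, and $p'$ is far from $p$ or from $q$. Otherwise $\phi_{p'}<\phi_{q'}$, and $p$ is far from $p'$ or from $q'$. Either way $\phi_{p'}\le\phi_p-\ell$. So the integers $\lfloor\phi_p/\ell\rfloor$ are distinct.

Finally, $\phi_p$ is the depth at distance $\tau_p/2$ along $p$ from $\gamma$, on an arm where the depth decreases. Since $\tau_p\ge K\ell/2$, we have $\lfloor\phi_p/\ell\rfloor\in I_\gamma$. So there are at most $6\,\#I_\gamma$ deep pairs.
\end{proof}

\subsection{Removing twisted pairs}

\begin{lemma}\label{lem:untwist}
If $M$ is large enough, then a set of $N$ arcs that contains no dive pair has a subset of at least $2^{-12g}N$ arcs that contains no twisted pair.
\end{lemma}

\begin{proof}
Consider two arcs of the set that are twisted about $\gamma$, and their lifts to the annular cover. Outside the collar each lift has at most two pieces. These have extent less than $\ell$, because a solution of $z''=z$ cannot stay in $[z_\gamma,1)$ on a closed interval of length $\ell$. By~\eqref{eq:extent}, they account for $O(1)$ intersections. The two dives also meet $O(1)$ times. A dive meets an arm at most $K+O(1)$ times, since otherwise, by~\eqref{eq:extent}, both would cross a band of width $K\ell$. By Lemma~\ref{lem:collar}(d), for large $M$:
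\begin{center}
$(*)$\quad the two arcs have spirals of opposite directions crossing a common band of width $10K\ell$.
\end{center}

We claim that the geodesics about which some pair of the set is twisted are pairwise disjoint. Suppose that two of them, $\gamma\ne\gamma'$, intersect, and that their lengths satisfy $\ell\le\ell'$. The spirals given by $(*)$ for $\gamma$ meet twice in a subband of width $c_1\ell$. So two segments of length $O(\ell)$ of these spirals form a loop homotopic to a nonzero power of $\gamma$. This loop meets every circle $\{z=\mathrm{const}\}$ of $C_{\gamma'}$.

Consider the components of the intersections of the two segments with $C_{\gamma'}$. At most four contain an endpoint of a segment. Any other is a passage with both ends on $\partial C_{\gamma'}$. By Lemma~\ref{lem:collar}(b), such a passage either covers all heights on both sides, or stays above the height $\log z_{\gamma'}-\ell'/2$. So some component crosses a subband of width $2K\ell'$ of the band given by $(*)$ for $\gamma'$.

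This component has length $O(\ell')$, so its parts on arms cover a width $O(\ell')$ only. Hence a dive crosses a subband of width $K\ell'$. This dive meets a spiral given by $(*)$ for $\gamma'$, so they lie on distinct arcs, which form a dive pair. This contradiction proves the claim.

There are thus at most $3g-3$ such geodesics. Cut each of their collars into at most four \emph{zones}, along the geodesic itself and along the circles $\{z=\mathrm{const}\}$ through $u$ and $v$. An arm that enters a zone continues to its top. So all spirals of one arc that cross a band of width $c_1\ell$ in a given zone have the same direction, since otherwise the arc would meet itself.

Color each arc by the list of these directions, using an arbitrary direction for a zone where the arc has no such spiral. There are at most $2^{12g}$ colors, and by $(*)$ twisted arcs have different colors.
\end{proof}

We fix such an $M$, with $M\ge\max(2,1/s)$.

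\subsection{Recurrent pairs}
A \emph{graph} is a finite union $\Gamma$ of closed geodesic segments of $S$. We write $|\Gamma|$ for its total length and $\lift\Gamma$ for its preimage in $\Hm^2$. The graph is \emph{large} if the stabilizer in $G$ of each component of $\lift\Gamma$ is neither trivial nor cyclic. An inclusion $\Gamma\subset\Gamma'$ is \emph{neutral} if each component of $\lift{\Gamma'}$ contains exactly one component of $\lift\Gamma$.

Let $Y(\Gamma)$ be the union of a regular neighborhood of $\Gamma$ with the complementary components that are disks. Suppose that $\Gamma$ is large. Then the boundary curves of $Y(\Gamma)$ are essential, and its components have negative Euler characteristic.

The \emph{faces} of $\lift\Gamma$, that is, the components of its complement, are then simply connected. The boundary of a face is either one closed walk of length at most $2|\Gamma|$, with trivial stabilizer, or a union of bi-infinite walks. The stabilizer of a bi-infinite walk is generated by the element $\gamma$ associated with a simple closed geodesic, and one period of the walk has length at most $2|\Gamma|$. Each lift of a boundary curve of $Y(\Gamma)$ separates $\Hm^2$. Hence a face borders each component of $\lift\Gamma$ along at most one walk.

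The next lemma is the familiar fact that chains of essential subsurfaces are short.

\begin{lemma}\label{lem:chain}
In an increasing sequence of large graphs, at most $\kappa=12g^2$ of the successive inclusions are not neutral.
\end{lemma}

\begin{proof}
For $\Gamma\subset\Gamma'$, we may take $Y=Y(\Gamma)$ in the interior of $Y'=Y(\Gamma')$. No component of $Y'\setminus Y$ is a disk, so $\chi(Y')\le\chi(Y)$. If equality holds, all these components are annuli. Then either each of them joins $\partial Y$ to $\partial Y'$, and the inclusion is neutral, or $Y'$ has fewer boundary curves than $Y$. Now $|\chi|\le2g-2$, and there are at most $6g-6$ boundary curves.
\end{proof}

\begin{lemma}\label{lem:return}
Let $e,e'$ be distinct arcs that are not twisted about any geodesic.
\begin{enumerate}
\item[(a)] If segments $a\subset e$ and $b\subset e'$ meet at least $M$ times, then $a\cup b$ is large.
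\item[(b)] Let $\Gamma\subset\Gamma'$ be neutral, with $\Gamma$ large. Let $\pi$ be a path in $\Gamma'$ that meets $\Gamma$ exactly at its two endpoints. Suppose that $\pi$ is a concatenation $\beta\alpha\beta'$ of segments, where $\alpha\subset e$ and each of $\beta,\beta'$ is contained in $e'$ or is a point. Then
\[
|\alpha|\le|\beta|+|\beta'|+(4M+2)|\Gamma| .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
If $a\cup b$ is not large, it lifts to $\Hm^2$ or to the annular cover of a simple closed geodesic, where the two segments meet fewer than $M$ times. This proves (a).

For (b), a lift $\lift\pi$ runs in one face of $\lift\Gamma$. By neutrality its endpoints lie on the same component of $\lift\Gamma$, hence on the same boundary walk. It suffices to show that they are at distance at most $(4M+2)|\Gamma|$. This is clear if the walk is closed.

Otherwise let $\gamma$ generate the stabilizer of the walk, and let $k$ be the number of full periods between the endpoints. For $0<j<k$, the endpoints of $\lift\pi$ and $\gamma^j\lift\pi$ alternate along the walk, so the two paths meet inside the face. We count the values of $j$ for which this can happen. Distinct lifts of an arc are disjoint, so none of $\lift\alpha,\lift\beta,\lift\beta'$ meets its own translates. For the same reason, $\lift\beta$ meets $\gamma^{\pm j}\lift\beta'$ for at most one $j$. As the arcs are not twisted, $\lift\alpha$ meets $\gamma^{\pm j}\lift\beta$ for fewer than $M$ values of $j$, and likewise for $\lift\beta'$. Hence $k\le2M$, and the distance is at most $2(k+1)|\Gamma|\le(4M+2)|\Gamma|$.
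\end{proof}

Put $Q=100(M+1)(\kappa+1)$ and $R=2Q^{\kappa+2}$.

\begin{definition}
Two distinct arcs form a \emph{recurrent pair} if they are not twisted about any geodesic and the following holds for some $L\ge1$. One of them contains a segment $b$ of length at most $L$, the other contains a segment $a$ of length at least $RL$, and every subsegment of $a$ of length $L$ meets $b$.
\end{definition}

\begin{lemma}\label{lem:extract}
There is a constant $m_0$ such that two distinct arcs that are not twisted and meet at least $m_0$ times form a recurrent pair.
\end{lemma}

\begin{proof}
A \emph{box} is a pair $(a,b)$ of closed segments, one in each arc. Its \emph{size} is $\max(|a|,|b|)$, its \emph{weight} is $\#(a\cap b)$, and its graph is $a\cup b$. Put $m_{\kappa+1}=M$ and $m_i=Dm_{i+1}$, where $D$ is a large constant depending on $M$ and $R$.

Let $B_0$ be a box of weight at least $m_0$. Inductively, let $B_{i+1}$ have the least size among the boxes contained in $B_i$ that have weight at least $m_{i+1}$. The graphs of these boxes are large. By Lemma~\ref{lem:chain}, for some $i\le\kappa$ the inclusion of the graph $\Gamma$ of $B_{i+1}=(a,b)$ in the graph of $B_i=(a',b')$ is neutral. Let $L_0$ be the size of $B_{i+1}$. Then $|\Gamma|\le2L_0$. Also $L_0\ge s/2$, since $\Gamma$ contains a noncontractible loop.

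The components of $a'\setminus\Gamma$ are \emph{returns}, which have both ends on $\Gamma$, and at most two \emph{tails}. The same holds for $b'$. By Lemma~\ref{lem:return}(b), returns have length at most $L_1=(8M+4)L_0$. Let $a^*$ be the union of $a$ with the closures of the returns of $a'$, and define $b^*$ likewise. Put $L=3L_1\ge1$. Every subsegment of $a^*$ of length $L$ meets $b$, and every subsegment of $b^*$ of length $L$ meets $a$. So the pair is recurrent if $a^*$ or $b^*$ has length at least $RL$.

Suppose that both are shorter. We bound the weight of $B_i$. If a tail meets a return of the other arc, follow the tail from $\Gamma$ to that point, and then follow the return back to $\Gamma$. By Lemma~\ref{lem:return}(b), the point is within $2L_1$ of the start of the tail. So all intersection points of $B_i$, except those between two tails, belong to a subbox of size at most $(R+2)L$. This subbox can be cut into a number of boxes of size at most $L_0/2$ that depends only on $M$ and $R$. By minimality, each of them has weight less than $m_{i+1}$.

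Now fix a tail of $a'$ and a tail of $b'$. If two of their lifts meet, they run in the same face of $\lift\Gamma$. By neutrality they start from the same component of $\lift\Gamma$, hence from the same boundary walk. The lifts of a tail that start from a given walk form one orbit under the stabilizer of that walk. Since the arcs are not twisted, the two tails meet fewer than $M$ times.

For large $D$, the weight of $B_i$ is therefore less than $Dm_{i+1}=m_i$, a contradiction.
\end{proof}

\begin{proposition}\label{pr:rec}
An ordered family of recurrent pairs has $O(\Lambda)$ members.
\end{proposition}

\begin{proof}
Reversing the order of the sequence and replacing the depth by its negative preserves~\eqref{eq:D}. Apart from~\eqref{eq:D}, we use only that the depth varies monotonically at unit speed on each half of an arc, and that it ranges in a fixed interval of length $\Lambda$. So it suffices to count the pairs whose short segment $b$ lies on the later arc.

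\smallskip\noindent\emph{A scale and a level for each pair.}
Replace $a$ by a subsegment of length $RL/2=Q^{\kappa+2}L$ on which the depth is monotone. Parametrize it by arclength from its shallow end, whose depth we call $y$. Since $b$ meets $a[0,L]$, condition~\eqref{eq:D} shows that the depth on $b$ is at most $y+3L$.

For $1\le i\le\kappa+2$, put $x_i=Q^iL$ and $\Gamma_i=b\cup a[0,x_i]$. These graphs are large by Lemma~\ref{lem:return}(a). Choose $i$ such that $\Gamma_i\subset\Gamma_{i+1}$ is neutral, and put $\Gamma=\Gamma_i$.

Let $\lambda$ be the power of two in $[2x_i,4x_i)$, and let $w$ be the least multiple of $\lambda$ that is at least $y+x_i+1$. Let $a^+$ be the longest subsegment of $a[x_{i+1}/2,x_{i+1}]$ with both endpoints on $b$. Then:
\begin{enumerate}
\item[(i)] $|\Gamma|\le\lambda$, and both segments of $\Gamma$ have depth at most $w-1$;
\item[(ii)] $|a^+|\ge Q\lambda/16$, the depth on $a^+$ exceeds $w$, and $a^+\cup b$ is large;
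\item[(iii)] each lift of $a^+$ meets exactly one component of $\lift\Gamma$.
\end{enumerate}
The first two follow from the choices and Lemma~\ref{lem:return}(a), and the third is the neutrality of $\Gamma_i\subset\Gamma_{i+1}$.

We have $1\le\lambda\le\Lambda$, and for each $\lambda$ there are at most $2\Lambda/\lambda$ values of $w$. So there are at most $4\Lambda$ values of $(\lambda,w)$. It remains to show that each is assigned to at most $\kappa+1$ pairs.

\smallskip\noindent\emph{Pairs with the same scale and level.}
Suppose that there are $\kappa+2$ of them. Let $U_j$ be the union of the graphs $\Gamma$ of the first $j$ pairs. The graphs $U_j$ are large, so some inclusion $U_{j-1}\subset U_j$ with $j\ge2$ is neutral. Write $U=U_{j-1}$, and let $\Gamma,b,a^+$ refer to the $j$-th pair.

By (i), (ii) and~\eqref{eq:D}, the segment $a^+$ is disjoint from $U$. By (iii), each of its lifts therefore meets exactly one component of $\lift{U_j}$. So the inclusion of $U$ in $U'=U_j\cup a^+$ is neutral as well.

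If $b$ meets $U$, extend $a^+$ at both ends along $b$ until it first reaches $U$. Lemma~\ref{lem:return}(b) gives
\[
|a^+|\le2L+(4M+2)(\kappa+1)\lambda<Q\lambda/16,
\]
which contradicts (ii).

If $b$ does not meet $U$, a component $X$ of the preimage of $a^+\cup b$ lies in a face $F$ of $\lift U$. The component of $\lift{U'}$ that contains $X$ contains exactly one component $Z$ of $\lift U$. A path in $\lift{U'}$ from $X$ to $Z$ shows that $Z$ borders $F$. The stabilizer of $X$ preserves $F$ and $Z$, hence also the walk between them. It is therefore trivial or cyclic, which again contradicts (ii).
\end{proof}

\subsection{The number of flips}

\begin{proposition}\label{pr:seq}
A descending sequence of arcs of length at most $\Lambda$ has $O(1+\Lambda)$ terms.
\end{proposition}

\begin{proof}
By Theorem~\ref{th:prz}, applied to $S\setminus\{u,v\}$, there is a constant $N_1$ such that among any $N_1$ arcs, two meet at least $m_0$ times. Cut the sequence into blocks of $2^{12g}N_1$ consecutive arcs, discarding a last incomplete block.

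If a block contains no dive pair, then by Lemma~\ref{lem:untwist} it contains $N_1$ arcs with no twisted pair among them. Two of these form a recurrent pair, by Lemma~\ref{lem:extract}. So every block contains a dive pair or a recurrent pair. Choosing one in each block gives an ordered family. By Propositions~\ref{pr:dive} and~\ref{pr:rec}, there are $O(\Lambda)$ blocks.
\end{proof}

\begin{theorem}\label{th:main}
For all $g\ge2$ and $s>0$ there is a constant $C$ with the following property. Let $S$ be a closed oriented hyperbolic surface of genus $g$ and systole at least $s$, and let $T$ be a geometric triangulation of $S$ with $n$ vertices. Then every sequence of Delaunay flips starting from $T$ has length at most
\[
C\,n^2\bigl(1+\Lambda(T)\bigr)\le2C\,n^2\Delta(T).
\]
In particular, a Delaunay triangulation is reached from $T$ within this number of flips.
\end{theorem}

\begin{proof}
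Each flip creates one edge. For each of the $n(n+1)/2$ choices of endpoints $\{u,v\}$, the created edges form a descending sequence by Lemma~\ref{lem:desc}. They have length at most $\Lambda(T)+\log4$ by Lemma~\ref{lem:length}. By Proposition~\ref{pr:seq}, there are $O(1+\Lambda(T))$ of them.
\end{proof}

\end{document}
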